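\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\newcommand{\law}{\xrightarrow[n\to\infty]{\mathcal L}}
\newcommand{\proba}{\xrightarrow[n\to\infty]{\P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title{\bf Least squares on absolute values for LARCH processes:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the central limit theorem stated by Bardet (2024) for a least squares
estimator of LARCH$(\infty)$ parameters. In its stated generality the theorem is false: under
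long memory with parameter $d$, the intercept is estimated at the rate $n^{1/2-d}$ and not
$\sqrt n$. Under assumptions weaker than the original ones, we derive a first order expansion of
the estimator from an exact normal equation. It gives a short proof of the stated theorem when
the true coefficients satisfy $\sum_{k\ge t}a_k^2=o(1/t)$, a condition in which $o$ cannot be
replaced by $O$. It also gives the correct limit law under long memory.
\end{abstract}

\section{Introduction}

Robinson (1991) proposed the LARCH$(\infty)$ equation
$$
X_t=\xi_t\Big(a_0+\sum_{k=1}^\infty a_k\,X_{t-k}\Big),\qquad t\in\Z,
$$
as a model whose volatility can have long memory. Its probabilistic theory is developed in
Giraitis {\it et al.} (2000, 2004). Since the volatility can approach zero, the usual
quasi-likelihood method is inconsistent in general. Francq and Zako\"ian (2010) therefore used
weighted least squares, while Beran and Sch\"utzner (2009) and Truquet (2014) regularised the
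likelihood.

Long memory, say $a_k\sim c\,k^{d-1}$ with $0<d<1/2$, brings a second obstacle: the unobserved
values $X_0,X_{-1},\ldots$ are forgotten slowly. Beran and Sch\"utzner (2009, Section 3.2) bounded
their effect on the normalised score by $O(n^d)$ only. They restricted their contrast to the last
$n^\beta$ observations, $\beta<1-2d$, and left the full sample case open. Grublyt\.e {\it et al.}
(2017) made the same restriction for a related model. Bardet (2024) introduced a least squares
regression of $|X_t|$ on the absolute volatility, and his main theorem asserts $\sqrt n$
asymptotic normality for the full sample, with short or long memory. His argument is the only one
we know for this statement.

\medskip
{\it That theorem cannot be proved at its stated strength, because it is false.} Section
\ref{Ex} gives counterexamples that satisfy all its assumptions. In its place we prove an
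expansion (Theorem \ref{Main}) that is valid whenever those assumptions hold. It yields the stated
limit under a sharp decay condition (Corollary \ref{Short}) and the true limit for slower power
decay (Corollary \ref{Long}). The stated limit does survive long memory if the infinite past is
observed (Proposition \ref{Past}).

The proof rests on three observations.
\begin{enumerate}
\item Once the signs of the fitted volatilities are frozen, the estimator minimises a smooth sum
of squares. So it solves an exact normal equation.
\item A fitted sign can be wrong only if the true volatility is smaller than the fitting error.
H\"older's inequality then makes the wrong signs negligible.
\item One Fourier inequality bounds all truncated linear filters of the sample simultaneously.
\end{enumerate}
This replaces the local contrast process, its functional convergence and the argmin argument of
the original approach. The separability assumption disappears, and two derivatives near the true
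parameter replace $\ell+2$ derivatives on the whole parameter set in $\R^\ell$.

The first two observations are borrowed from phase retrieval. The first underlies the algorithm
of Gerchberg and Saxton (1972); see Huang and Xu (2019) for the least squares minimiser. For the
second, see for instance Wang {\it et al.} (2018). The third combines the classical bound on a
convolution through its symbol with the martingale inequality for $2$-smooth spaces of Pisier
(1975). No lemma of Bardet (2024) is used.

Section \ref{Model} fixes the model and the assumptions, and Section \ref{Res} states the results.
The counterexamples are in Section \ref{Ex} and the proofs in Section \ref{Proofs}.

\section{LARCH$(\infty)$ processes}\label{Model}

We write $\|\cdot\|$ for the Euclidean norm and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. The letter $C$
denotes a deterministic constant that may change from line to line. The parameter $\theta$ lies
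in a compact set $\Theta\subset\R^\ell$, and $a(\theta)=(a_k(\theta))_{k\ge0}$. The following
assumptions are those of Bardet (2024).

\medskip\noindent
{\bf Assumption $A(4)$:} The $\xi_t$ are i.i.d., symmetric and without atoms, with $\E|\xi_0|=1$
and $\E\xi_0^4<\infty$. The functions $a_k$ are continuous and $a_0>0$.

\medskip\noindent
{\bf Assumption $C_i(S)$:} The $a_k$ are of class $\mathcal C^i$ on the set $S$ and, for some
$\overline d<1/2$,
$$
\sup_{\theta\in S}\ \sum_{j=0}^i\big\|\partial^j_{\theta^j}a_k(\theta)\big\|
\le C\,k^{\overline d-1}\qquad\mbox{for all }k\ge1.
$$
{\bf Assumption Id$(\Theta)$:} The map $\theta\mapsto a(\theta)$ is injective on $\Theta$.

\medskip
Put $\sigma_\xi^2=\E\xi_0^2$, $\F_t=\sigma(\xi_s,\,s\le t)$ and
$$
\Theta(4)=\Big\{\theta:\ \E\xi_0^4\,\sum_{k\ge1}a_k^4(\theta)
+6\,\sigma_\xi^2\sum_{k\ge1}a_k^2(\theta)<1\Big\}.
$$
The true parameter is $\theta^*\in\Theta(4)$, and we abbreviate $a_k^*=a_k(\theta^*)$ and
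$\partial a_k^*=\partial_\theta a_k(\theta^*)$. The observations come from the stationary solution
of
\begin{equation}\label{larch}
X_t=\xi_t\,M_t,\qquad M_t=a_0^*+\sum_{k\ge1}a_k^*\,X_{t-k}.
\end{equation}
We use the following facts about the model (Giraitis {\it et al.}, 2000, 2004). The variable
$M_t$ is a fixed measurable function of $\xi_{t-1},\xi_{t-2},\ldots$, so the process is ergodic.
Moreover $\E X_0^4<\infty$ when $\theta^*\in\Theta(4)$; for symmetric noise, this is the moment
condition recalled as $(\mathrm M_4'')$ in Beran and Sch\"utzner (2009).

Thus $(X_t)$ is a martingale difference sequence, with variance denoted by $\sigma_X^2$. By the
inequalities of Burkholder and Minkowski,
\begin{equation}\label{burk}
\Big\|\sum_{k\ge1}b_k\,X_{t-k}\Big\|_4\le C\,\Big(\sum_{k\ge1}b_k^2\Big)^{1/2}.
\end{equation}
For $b=(b_k)_{k\ge0}\in\ell^2$, the complete and truncated filters are
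$$
L_t(b)=b_0+\sum_{k=1}^\infty b_k\,X_{t-k},\qquad
\widetilde L_t(b)=b_0+\sum_{k=1}^{t-1}b_k\,X_{t-k}.
$$
They act coordinatewise on vector sequences. Set $M_\theta(t)=L_t(a(\theta))$,
$\widetilde M_\theta(t)=\widetilde L_t(a(\theta))$, $D_t=L_t(\partial a^*)$ and
$$
\Gamma_1^*=\E\big[D_0D_0^\top\big],\qquad \Gamma_2^*=\E\big[M_0^2\,D_0D_0^\top\big].
$$
Our standing assumption is the following one. It makes both matrices finite, by \eqref{burk}.

\medskip\noindent
{\bf Assumption (H):} $A(4)$, $C_0(\Theta)$ and Id$(\Theta)$ hold, $\theta^*\in\Theta(4)$,
$C_2(U)$ holds on a closed ball $U\subset\Theta$ of positive radius centred at $\theta^*$, and
$\Gamma_1^*$ is positive definite.

\section{The estimator of LARCH parameters}\label{Res}

\subsection{Definition and consistency}

The estimator is any measurable choice of
$$
\widehat\theta_n\in\operatorname*{Argmin}_{\theta\in\Theta}\
\frac1n\sum_{t=1}^n\big(|X_t|-|\widetilde M_\theta(t)|\big)^2 .
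$$
Convergence in probability is all that we shall need.

\begin{prop}\label{Cons}
Under (H), $\widehat\theta_n\proba\theta^*$.
\end{prop}

\subsection{Asymptotic normality}

Theorem 3.1 of Bardet (2024) assumes $A(4)$, $C_{\ell+2}(\Theta)$, Id$(\Theta)$,
$\Theta\subset\Theta(4)$ with $\theta^*$ interior to $\Theta$, positive definiteness of
$\Gamma_1^*$ and $\Gamma_2^*$, and separability of $\theta\mapsto M_\theta(t)$. These assumptions
imply (H). Its conclusion is
\begin{equation}\label{CLT}
\sqrt n\,(\widehat\theta_n-\theta^*)\law
\mathcal N\Big(0\,,\,(\sigma_\xi^2-1)\,(\Gamma_1^*)^{-1}\Gamma_2^*\,(\Gamma_1^*)^{-1}\Big).
\end{equation}
Define the regression noise and the contribution of the unobserved past by
$$
\varepsilon_t=(|\xi_t|-1)\,M_t,\qquad
\Delta_t=M_t-\widetilde M_{\theta^*}(t)=\sum_{j\ge0}a^*_{t+j}\,X_{-j},\qquad
\overline\Delta_n=\frac1n\sum_{t=1}^n\Delta_t .
$$

\begin{theo}\label{Main}
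Assume (H), and let $d\in[0,1/2)$ be such that $\sum_{k\ge t}(a_k^*)^2=O(t^{2d-1})$; the choice
$d=\max(\overline d,0)$ is always allowed. Then
\begin{equation}\label{exp}
\widehat\theta_n-\theta^*=(\Gamma_1^*)^{-1}\Big(\frac1n\sum_{t=1}^n\varepsilon_t\,D_t
+\overline\Delta_n\,\partial a_0^*\Big)+o_\P\big(n^{d-1/2}\big).
\end{equation}
\end{theo}

The first term in the bracket produces the limit \eqref{CLT}. So that limit holds when the
remaining terms are small enough.

\begin{cor}\label{Short}
Under (H), the convergence \eqref{CLT} holds if $\sum_{k\ge t}(a_k^*)^2=o(1/t)$. It also holds if
$\sum_{k\ge t}(a_k^*)^2=O(1/t)$ and $\partial a_0^*=0$.
\end{cor}

This covers $\overline d<0$, and in particular LARCH$(p)$ and GLARCH$(p,q)$ processes, whose
coefficients decay geometrically. The condition concerns $\theta^*$ alone, so $\Theta$ may contain
long memory models. For slower decay, put
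$$
g_d(x)=\int_x^{x+1}y^{d-1}\,dy,\qquad J_d=\int_0^\infty g_d^2(x)\,dx\in(0,\infty)
\qquad(0\le d<1/2).
$$

\begin{cor}\label{Long}
Assume (H) and $k^{1-d}a_k^*\to c\in\R$, where $0\le d<1/2$. Then
$$
n^{1/2-d}\,(\widehat\theta_n-\theta^*)\law
\mathcal N\big(0\,,\,(\Gamma_1^*)^{-1}\,\Sigma\,(\Gamma_1^*)^{-1}\big),
$$
where
$$
\Sigma=\one_{\{d=0\}}\,(\sigma_\xi^2-1)\,\Gamma_2^*
+c^2\sigma_X^2\,J_d\ \partial a_0^*\,(\partial a_0^*)^\top .
$$
If $c\ne0$ and $\partial a_0^*\ne0$, then \eqref{CLT} fails: the covariance is different when
$d=0$, and $\sqrt n\,(\widehat\theta_n-\theta^*)$ is not tight when $d>0$.
\end{cor}

\begin{remark}
Suppose that $\partial a_0^*\neq0$ and $a_k^*\sim c\,k^{d-1}$ with $c\ne0$ and $d<1/2$. The two
corollaries show that \eqref{CLT} holds if and only if $d<0$. The expansion \eqref{exp} is valid
in all cases, but we do not decide \eqref{CLT} in all of them. For example, we leave it undecided
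for long memory with a known intercept.
\end{remark}

Truncation is the only cause of the failure. Let $\check\theta_n$ be defined like
$\widehat\theta_n$, with $M_\theta(t)$ in place of $\widetilde M_\theta(t)$. This estimator needs
the infinite past.

\begin{prop}\label{Past}
Assume (H) and $C_{\ell+2}(\Pi)$ for a closed box $\Pi\supset\Theta$. Then
$\theta\mapsto M_\theta(t)$ has a $\mathcal C^2$ version. With this version, $\check\theta_n$
satisfies \eqref{CLT}, whatever the memory.
\end{prop}

\section{Long memory counterexamples}\label{Ex}

{\bf a.} Take $\xi_0\sim\mathcal N(0,\pi/2)$, $\ell=1$, $\Theta=[-1,1]$, $\theta^*=0$ and
$$
a_0(\theta)=e^\theta,\qquad a_k(\theta)=\tfrac1{10}\,k^{-3/4}\quad(k\ge1).
$$
Assumptions $A(4)$, Id$(\Theta)$ and $C_i(\Theta)$, for every $i$, clearly hold. The paths
$\theta\mapsto M_\theta(t)$ are continuous, hence separable. We have $\Theta\subset\Theta(4)$
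because
$$
\tfrac{3\pi^2}4\,10^{-4}\,\zeta(3)+3\pi\,10^{-2}\,\zeta(3/2)<\tfrac14 .
$$
Finally $\Gamma_1^*=1$ and $\Gamma_2^*=\E M_0^2>0$. So every assumption of Bardet's theorem is
met. Yet Corollary \ref{Long} gives
$$
n^{1/4}\,\widehat\theta_n\law\mathcal N\big(0\,,\,\sigma_X^2J_{1/4}/100\big),
$$
so that $\sqrt n\,|\widehat\theta_n|\to\infty$ in probability. The size of the offending term can
be seen directly:
$$
\E\big[n\,\overline\Delta_n^2\big]=\frac{\sigma_X^2}n\sum_{j\ge0}\Big(\sum_{t=1}^na^*_{t+j}\Big)^2
\ge\sigma_X^2\Big(\frac{n\,(2n)^{-3/4}}{10}\Big)^2=\frac{\sigma_X^2\,\sqrt n}{200\sqrt2}.
$$

\medskip\noindent
{\bf b.} Consider the family $\theta=(a_0,c,d)$, $a_k(\theta)=c\,k^{d-1}$, of Beran and
Sch\"utzner (2009). Let $\Theta\subset\Theta(4)$ be a closed box around $\theta^*$ on which
$a_0>0$, $c\ne0$ and $0<d<1/2$. The matrix $\Gamma_1^*$ is block diagonal with first entry $1$. It
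is positive definite because the sequences $(k^{d^*-1})$ and $(k^{d^*-1}\log k)$ are linearly
independent. So is $\Gamma_2^*$, since $M_0\ne0$ a.s.\ (Lemma \ref{Zero}). The other assumptions
are immediate, and Corollary \ref{Long} gives
$$
n^{1/2-d^*}(\widehat a_0-a_0^*)\law\mathcal N\big(0\,,\,(c^*)^2\sigma_X^2\,J_{d^*}\big).
$$
Hence \eqref{CLT} also fails in the main long memory example of Bardet (2024).

\begin{remark}
The term $\overline\Delta_n$ is lost in Part 2 of the original proof (we refer to the arXiv text).
There the signed residual of the truncated model is taken to be
$(|\xi_t|-1)\widetilde M_{\theta^*}(t)$, which is a martingale difference. But $X_t$ equals
$\xi_tM_t$, so this residual is
$$
|\xi_t|\,M_t-\widetilde M_{\theta^*}(t)=(|\xi_t|-1)\,\widetilde M_{\theta^*}(t)+|\xi_t|\,\Delta_t .
$$
The last term has conditional mean $\Delta_t$.
\end{remark}

\section{Proofs}\label{Proofs}

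Assumption (H) is in force. Increasing $\overline d$ if necessary, we take $0<\overline d<1/2$.
Put $w_0=1$ and $w_k=k^{\overline d-1}$ for $k\ge1$, and fix $r$ with $1/(1-\overline d)<r<2$.
Then $w\in\ell^r$. For sequences indexed by $t=1,\ldots,n$, write
$$
\|u\|_{n,p}=\Big(\frac1n\sum_{t=1}^n\|u_t\|^p\Big)^{1/p},\qquad
\langle u,v\rangle=\frac1n\sum_{t=1}^nu_t\,v_t ,
$$
where in the second expression $u$ is scalar and $v$ may be vector valued.

\begin{lem}\label{Filter}
There are random variables $K_n=O_\P(1)$ such that
$\|\widetilde L(b)\|_{n,2}\le K_n\,\|b\|_{\ell^r}$ simultaneously for all $b\in\ell^r$.
\end{lem}

\begin{proof}
Let $1/p=1/r-1/2$ and $1/r'=1-1/r$, so that $2<p<\infty$ and $1/p+1/r'=1/2$. On the unit circle
with its uniform probability, consider $P_n(z)=\sum_{s=1}^nX_sz^s$ and
$B(z)=\sum_{k=1}^nb_kz^k$. For $1\le t\le n$, the coefficient of $z^t$ in $BP_n$ is
$\widetilde L_t(b)-b_0$. By Parseval, H\"older and Hausdorff--Young,
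$$
\sqrt n\,\|\widetilde L(b)-b_0\|_{n,2}\le\|BP_n\|_{L^2}\le\|B\|_{L^{r'}}\|P_n\|_{L^p}
\le\|b\|_{\ell^r}\|P_n\|_{L^p}.
$$
So we may take $K_n=1+n^{-1/2}\|P_n\|_{L^p}$. For $p\ge2$, the space $L^p$ satisfies
$$
\tfrac12\big(\|f+g\|_{L^p}^2+\|f-g\|_{L^p}^2\big)\le\|f\|_{L^p}^2+(p-1)\,\|g\|_{L^p}^2
$$
(see Ball {\it et al.}, 1994). Apply this with $f=P_{s-1}$ and $g=X_sz^s$. Since $X_s$ is
symmetric given $\F_{s-1}$, we get
$\E\|P_s\|_{L^p}^2\le\E\|P_{s-1}\|_{L^p}^2+(p-1)\sigma_X^2$. Hence
$\E(K_n-1)^2\le(p-1)\sigma_X^2$.
\end{proof}

The second lemma uses the usual identification device for ARCH models, which is to condition on
everything that precedes the latest innovation.

\begin{lem}\label{Zero}
If $b\in\ell^2$ and $b\neq0$, then $L_0(b)\ne0$ a.s. In particular $M_0\ne0$ a.s.
\end{lem}

\begin{proof}
This is clear if $b_k=0$ for all $k\ge1$. Otherwise let $j\ge1$ be the first index with
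$b_j\ne0$. Then $L_0(b)=b_jM_{-j}\,\xi_{-j}+R$, where $M_{-j}$ and $R$ are
$\F_{-j-1}$-measurable. Since $\xi_{-j}$ has no atom,
$$
\{L_0(b)=0\}\subset\{M_{-j}=0\}\quad\mbox{a.s.}
$$
So it suffices to treat $b=a(\theta^*)$. In that case the two events have the same probability,
and therefore coincide a.s. By iteration, $\{M_0=0\}$ coincides a.s.\ with
$\{M_{-mj}=0\}\in\F_{-mj}$ for every $m\ge1$. By Kolmogorov's law its probability is $0$ or $1$.
It is not $1$, because $\E M_0=a_0^*>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cons}]
Let $Q_n(\theta)=\big\|\,|X|-|\widetilde M_\theta|\,\big\|_{n,2}$ and
$Q(\theta)=\big\|\,|X_0|-|M_\theta(0)|\,\big\|_2$. For fixed $\theta$, \eqref{burk} gives
$\|M_\theta-\widetilde M_\theta\|_{n,2}=o_\P(1)$. So $Q_n(\theta)\to Q(\theta)$ in probability, by
the ergodic theorem. By Lemma \ref{Filter} and \eqref{burk},
$$
|Q_n(\theta)-Q_n(\theta')|+|Q(\theta)-Q(\theta')|\le(K_n+C)\,\|a(\theta)-a(\theta')\|_{\ell^r}.
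$$
The map $a:\Theta\to\ell^r$ is continuous by dominated convergence. Hence $Q$ is continuous, and
a finite net of $\Theta$ shows that $\sup_\Theta|Q_n-Q|=o_\P(1)$.

It remains to see that $\theta^*$ is the only minimiser of $Q$. Since $\E|\xi_0|=1$,
$$
Q^2(\theta)=Q^2(\theta^*)+\E\big(|M_\theta(0)|-|M_0|\big)^2 .
$$
If the last term vanishes, then $L_0\big(a(\theta)-a(\theta^*)\big)\,
L_0\big(a(\theta)+a(\theta^*)\big)=0$ a.s. As $a_0(\theta)+a_0^*>0$, Lemma \ref{Zero} forces
$a(\theta)=a(\theta^*)$, and so $\theta=\theta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $h=\widehat\theta_n-\theta^*$ and $\rho_n=n^{d-1/2}\ge n^{-1/2}$. By Proposition \ref{Cons},
$h=o_\P(1)$, and we may work on the event that $\widehat\theta_n$ is interior to $U$. A symbol
such as $o_\P(\|h\|)$ stands for $\|h\|\,o_\P(1)$. Let
$$
u_t=\widetilde M_{\widehat\theta_n}(t),\qquad\delta_t=u_t-M_t,\qquad
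\widehat G_t=\partial_\theta\widetilde M_{\widehat\theta_n}(t),\qquad
G_t=\partial_\theta\widetilde M_{\theta^*}(t).
$$
Taylor's formula on $U$ gives
\begin{equation}\label{tay}
|a_k(\widehat\theta_n)-a_k^*-h^\top\partial a_k^*|\le C\|h\|^2w_k,\qquad
\|\partial_\theta a_k(\widehat\theta_n)-\partial a_k^*\|\le C\|h\|\,w_k .
\end{equation}
Therefore, by Lemma \ref{Filter},
\begin{equation}\label{lin}
\delta_t=h^\top G_t-\Delta_t+q_t,\qquad\|q\|_{n,2}=O_\P(\|h\|^2),\qquad
\|\widehat G-G\|_{n,2}=O_\P(\|h\|).
\end{equation}
By \eqref{burk}, $\|G_t\|_4\le C$, $\|G_t-D_t\|_4\to0$ and $\|\Delta_t\|_4\le C\,t^{d-1/2}$.
Taking expectations, we get $\|\Delta\|_{n,2}=o_\P(1)$ and $\|\Delta\|_{n,3/2}=O_\P(\rho_n)$, the
latter because $\frac32(d-\frac12)>-1$. Thus
\begin{equation}\label{del}
\|\delta\|_{n,2}=o_\P(1),\qquad\|\delta\|_{n,3/2}=O_\P(\|h\|+\rho_n).
\end{equation}

\medskip\noindent
{\bf 1. The normal equation.} Choose $s_t\in\{-1,1\}$ with $s_tu_t=|u_t|$. For every $\theta$,
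$$
\big(s_t|X_t|-\widetilde M_\theta(t)\big)^2\ge\big(|X_t|-|\widetilde M_\theta(t)|\big)^2,
$$
with equality at $\theta=\widehat\theta_n$. So $\widehat\theta_n$ also minimises
$\sum_t(s_t|X_t|-\widetilde M_\theta(t))^2$. This function is differentiable on $U$, whence
$\langle s|X|-u,\widehat G\rangle=0$. Writing $s_t|X_t|=M_t+\varepsilon_t+\kappa_t$ with
$\kappa_t=|\xi_t|\,(s_t|M_t|-M_t)$, we obtain
\begin{equation}\label{normal}
\langle\delta,\widehat G\rangle=\langle\varepsilon,\widehat G\rangle+\langle\kappa,\widehat G\rangle .
\end{equation}
We examine the three terms in turn.

\medskip\noindent
{\bf 2. Term $\langle\kappa,\widehat G\rangle$.} If $\kappa_t\ne0$, then $M_t$ has sign $-s_t$,
and so $|\delta_t|=|u_t|+|M_t|\ge|M_t|$. With $I_t=\one_{\{|M_t|\le|\delta_t|\}}$, this gives
$$
|\kappa_t|\le2\,|X_t|\,I_t\le2\,|\xi_t|\,|\delta_t|\,I_t .
$$
For $\eta>0$, the ergodic theorem and \eqref{del} give
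$$
\|I\|_{n,1}\le\frac1n\sum_{t=1}^n\one_{\{|M_t|\le\eta\}}+\eta^{-2}\|\delta\|_{n,2}^2
\proba\P(|M_0|\le\eta).
$$
By Lemma \ref{Zero}, the limit tends to $0$ with $\eta$. Hence $\|I\|_{n,p}=o_\P(1)$ for each
finite $p$. Also $\|X\|_{n,4}$ and $\|\xi G\|_{n,4}$ are $O_\P(1)$, as $\xi_t$ is independent of
$G_t$. H\"older's inequality, \eqref{lin} and \eqref{del} now yield
$$
\|\langle\kappa,\widehat G\rangle\|
\le2\,\|\delta\|_{n,3/2}\|\xi G\|_{n,4}\|I\|_{n,12}
+2\,\|X\|_{n,4}\|I\|_{n,4}\|\widehat G-G\|_{n,2}=o_\P(\|h\|+\rho_n).
$$

\medskip\noindent
{\bf 3. Term $\langle\varepsilon,\widehat G\rangle$.} Let
$\gamma_0=\frac1n\sum_{t=1}^n\varepsilon_t$ and
$\gamma_k=\frac1n\sum_{t=k+1}^n\varepsilon_tX_{t-k}$ for $1\le k<n$. These are sums of martingale
differences, so $\E\gamma_k^2\le C/n$ uniformly in $k$. By \eqref{tay},
$$
\|\langle\varepsilon,\widehat G-G\rangle\|\le C\|h\|\sum_{k=0}^{n-1}w_k|\gamma_k|
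=\|h\|\,O_\P\big(n^{\overline d-1/2}\big)=o_\P(\|h\|).
$$
Orthogonality also gives
$\E\|\langle\varepsilon,G-D\rangle\|^2\le Cn^{-2}\sum_{t\le n}\|G_t-D_t\|_4^2=o(1/n)$. Thus
$$
\langle\varepsilon,\widehat G\rangle=\langle\varepsilon,D\rangle+o_\P(\|h\|+\rho_n).
$$

\medskip\noindent
{\bf 4. Term $\langle\delta,\widehat G\rangle$.} Since $\|G-D\|_{n,2}=o_\P(1)$, the ergodic
theorem gives $\frac1n\sum_tG_tG_t^\top\to\Gamma_1^*$ in probability. By \eqref{lin} and
\eqref{del},
$$
\langle\delta,\widehat G\rangle=\langle\delta,G\rangle+o_\P(\|h\|)
=\Gamma_1^*\,h-\langle\Delta,G\rangle+o_\P(\|h\|).
$$
Next,
$$
\langle\Delta,G\rangle=\overline\Delta_n\,\partial a_0^*+\sum_{k=1}^{n-1}\gamma_k'\,\partial a_k^*,
\qquad\gamma'_k=\frac1n\sum_{t=k+1}^n\Delta_t\,X_{t-k}.
$$
Each $\Delta_t$ is $\F_0$-measurable and $t-k\ge1$, so the summands of $\gamma_k'$ are orthogonal.
Hence, for $n\ge2$,
$$
\E(\gamma'_k)^2\le Cn^{-2}\sum_{t=1}^nt^{2d-1}\le C\rho_n^2\,\frac{\log n}n .
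$$
The sum over $k$ is therefore $O_\P\big(\rho_n\,n^{\overline d-1/2}\sqrt{\log n}\big)=o_\P(\rho_n)$.

\medskip\noindent
{\bf 5. Conclusion.} Equation \eqref{normal} has become
$$
\Gamma_1^*\,h=\langle\varepsilon,D\rangle+\overline\Delta_n\,\partial a_0^*+o_\P(\|h\|+\rho_n).
$$
Here $\langle\varepsilon,D\rangle=O_\P(n^{-1/2})$ by orthogonality, and
$|\overline\Delta_n|\le\|\Delta\|_{n,3/2}=O_\P(\rho_n)$. Since $\Gamma_1^*$ is invertible,
$h=O_\P(\rho_n)$. The remainder is then $o_\P(\rho_n)$, which is \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Short}]
Apply Theorem \ref{Main} with $d=0$. Either $\partial a_0^*=0$, or
$\|\Delta_t\|_2=o(t^{-1/2})$ and then $\E|\overline\Delta_n|=o(n^{-1/2})$. The vectors
$\varepsilon_tD_t$ are stationary ergodic martingale differences with covariance
$(\sigma_\xi^2-1)\Gamma_2^*$. The central limit theorem for such sequences gives \eqref{CLT}.
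\end{proof}

\begin{proof}[Proof of Corollary \ref{Long}]
Theorem \ref{Main} applies with the given $d$. Write
$$
Z_n(f)=n^{-1/2}\sum_{j\ge0}f(j/n)\,X_{-j},\qquad
f_n(x)=n^{-d}\sum_{t=1}^na^*_{t+\lfloor nx\rfloor},
$$
so that $n^{1/2-d}\,\overline\Delta_n=Z_n(f_n)$. Riemann sums give $f_n(x)\to c\,g_d(x)$ for
$x>0$. Moreover $|a^*_{t+\lfloor nx\rfloor}|\le C\int_{nx+t-1}^{nx+t}y^{d-1}dy$, so
$|f_n|\le Cg_d$. Therefore $f_n\to c\,g_d$ in $L^2(0,\infty)$. For a step function $f$ with
compact support, orthogonality gives
\begin{equation}\label{iso}
\lim_{n\to\infty}\|Z_n(f_n)-Z_n(f)\|_2=\sigma_X\,\|c\,g_d-f\|_{L^2}.
\end{equation}

For $\lambda\in\R$ and $v\in\R^\ell$, the variable
$\lambda Z_n(f)+\sqrt n\,v^\top\langle\varepsilon,D\rangle$ is a sum of martingale differences.
Its first part involves times $t\le0$, and its second part times $t\ge1$. By stationarity and the
ergodic theorem, applied on each step of $f$ and on $\{1,\ldots,n\}$, the sum of the conditional
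variances converges in probability to
$$
\lambda^2\sigma_X^2\,\|f\|_{L^2}^2+(\sigma_\xi^2-1)\,v^\top\Gamma_2^*\,v .
$$
Lindeberg's condition follows from stationarity and square integrability. Under these two
conditions, the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives a
centred normal limit with this variance.

Let $f\to c\,g_d$ in $L^2$ and use \eqref{iso}. It follows that $Z_n(f_n)$ and
$\sqrt n\,\langle\varepsilon,D\rangle$ converge jointly to independent centred normal variables,
with variances $c^2\sigma_X^2J_d$ and $(\sigma_\xi^2-1)\Gamma_2^*$. After \eqref{exp} is
multiplied by $n^{1/2-d}$, the second of them carries the factor $n^{-d}$. This gives the
announced limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Past}]
We use a Sobolev embedding, as do Beran and Sch\"utzner (2009). The Hilbert space
$H=W^{\ell+2,2}(\Pi)$ embeds continuously in $\mathcal C^2(\Pi)$. The orthogonal series
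$R_t=\sum_{k\ge t}a_k(\cdot)X_{t-k}$ converges in $L^2(\Omega;H)$, and
$\E\|R_t\|_H^2\le C\sum_{k\ge t}w_k^2\to0$. So $\widetilde M_\theta(t)+R_t(\theta)$ is a
$\mathcal C^2$ version of $M_\theta(t)$, and $V_t=\|R_t\|_{\mathcal C^2(\Pi)}$ satisfies
$\|V\|_{n,2}=o_\P(1)$.

Adding $R_t$ changes $Q_n$ by at most $\|V\|_{n,2}$, uniformly on $\Theta$. Hence
$\check\theta_n$ is consistent. Now follow the proof of Theorem \ref{Main} with
$$
h=\check\theta_n-\theta^*,\quad u_t=M_{\check\theta_n}(t),\quad
\widehat G_t=\partial_\theta M_{\check\theta_n}(t),\quad G_t=D_t,\quad\Delta_t=0,\quad d=0.
$$
By Taylor's formula, $R_t$ adds at most $C\|h\|^2V_t$ to $|q_t|$ and at most $C\|h\|V_t$ to
$\|\widehat G_t-G_t\|$. So \eqref{lin} and \eqref{del} still hold. The only other change is an
extra term $C\|h\|\,\|\varepsilon\|_{n,2}\|V\|_{n,2}=o_\P(\|h\|)$ in Step 3. Thus
$h=(\Gamma_1^*)^{-1}\langle\varepsilon,D\rangle+o_\P(n^{-1/2})$, and we conclude as in Corollary
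\ref{Short}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCL} Ball, K., Carlen, E.A. and Lieb, E.H. (1994). Sharp uniform convexity and smoothness
inequalities for trace norms. {\it Invent. Math.} {\bf 115}, 463--482.

\bibitem{Ba} Bardet, J.-M. (2024). A new estimator for LARCH processes. {\it J. Time Ser. Anal.}
{\bf 45}, 103--132. Statements are quoted from arXiv:2110.12721.

\bibitem{BS} Beran, J. and Sch\"utzner, M. (2009). On approximate pseudo-maximum likelihood
estimation for LARCH-processes. {\it Bernoulli} {\bf 15}, 1057--1081.

\bibitem{FZ} Francq, C. and Zako\"ian, J.-M. (2010). Inconsistency of the MLE and inference based
on weighted LS for LARCH models. {\it J. Econometrics} {\bf 159}, 151--165.

\bibitem{GS} Gerchberg, R.W. and Saxton, W.O. (1972). A practical algorithm for the determination
of phase from image and diffraction plane pictures. {\it Optik} {\bf 35}, 237--246.

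\bibitem{GRS} Giraitis, L., Robinson, P.M. and Surgailis, D. (2000). A model for long memory
conditional heteroscedasticity. {\it Ann. Appl. Probab.} {\bf 10}, 1002--1024.

\bibitem{GLRS} Giraitis, L., Leipus, R., Robinson, P.M. and Surgailis, D. (2004). LARCH, leverage,
and long memory. {\it J. Financial Econometrics} {\bf 2}, 177--210.

\bibitem{GSS} Grublyt\.e, I., Surgailis, D. and \v Skarnulis, A. (2017). QMLE for quadratic ARCH
model with long memory. {\it J. Time Ser. Anal.} {\bf 38}, 535--551.

\bibitem{HH} Hall, P. and Heyde, C.C. (1980). {\it Martingale Limit Theory and Its Application}.
Academic Press.

\bibitem{HX} Huang, M. and Xu, Z. (2019). The estimation performance of nonlinear least squares
for phase retrieval. arXiv:1904.09711.

\bibitem{Pi} Pisier, G. (1975). Martingales with values in uniformly convex spaces. {\it Israel J.
Math.} {\bf 20}, 326--350.

\bibitem{Ro} Robinson, P.M. (1991). Testing for strong serial correlation and dynamic conditional
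heteroskedasticity in multiple regression. {\it J. Econometrics} {\bf 47}, 67--84.

\bibitem{Tr} Truquet, L. (2014). On a family of contrasts for parametric inference in degenerate
ARCH models. {\it Econometric Theory} {\bf 30}, 1165--1206.

\bibitem{WGE} Wang, G., Giannakis, G.B. and Eldar, Y.C. (2018). Solving systems of random
quadratic equations via truncated amplitude flow. {\it IEEE Trans. Inform. Theory} {\bf 64},
773--794.

\end{thebibliography}

\end{document}
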